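\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\proc}[1]{\texttt{#1}}
\newcommand{\codebox}[1]{\begin{center}\fbox{\begin{minipage}{0.88\textwidth}#1\end{minipage}}\end{center}}

\title{Partition Oracles Without Randomness\\ for Bounded Degree Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

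\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph of degree at most $d$ from a proper minor-closed family falls into pieces of constant size once $\eps dn$ suitable edges are deleted. A \emph{partition oracle} (Hassidim-Kelner-Nguyen-Onak, FOCS 2009) returns the piece containing a given vertex after reading a small part of the graph, and its answers on different vertices must fit together. The known oracles with $\poly(d/\eps)$ queries reach this agreement through shared randomness. Kumar-Lahiri-Seshadhri recently shortened the seed to $\poly(d/\eps)\cdot\log n$ bits and asked how much randomness is really needed.

We prove that none is needed, at the price of a factor $\log^* n$. We give a \emph{deterministic} partition oracle with $\poly(d/\eps)\cdot\log^* n$ queries. Its cut bound holds for every graph in the family under every labeling, and changing one edge changes the answers of only $\poly(d/\eps)\cdot\log^* n$ vertices. The factor $\log^* n$ is optimal among oracles that, like ours, explore the graph along its edges. The result extends to all bounded-degree families with strongly sublinear separators.

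The main idea is to use diffusions to subdivide the edges, locally and deterministically, until balls have polynomial size. A deterministic distributed algorithm can then be simulated with polynomial, rather than exponential, overhead.
\end{abstract}

\section{Introduction}\label{sec:intro}

Planar graphs, and minor-free graphs in general, owe much of their algorithmic tractability to small separators. The theorems of Lipton-Tarjan and Alon-Seymour-Thomas~\cite{LT80,AST90}, applied recursively, show that bounded-degree minor-free graphs are \emph{hyperfinite}. After the deletion of a small fraction of the edges, every connected component has constant size. Benjamini-Schramm-Shapira brought this fact into sublinear algorithms when they proved that minor-closed properties are testable~\cite{BSS08}.

Hassidim-Kelner-Nguyen-Onak turned it into a general tool, the partition oracle~\cite{HKNO09}. Given a vertex, the oracle reads a few adjacency lists and reports the component of that vertex in one fixed decomposition. It keeps no state between calls, so it is a Local Computation Algorithm (LCA) in the sense of~\cite{RTVX11,ARVX12}. Many testers and approximation schemes reduce to solving the problem separately on each component. The query complexity of partition oracles came down from exponential~\cite{HKNO09} to quasi-polynomial~\cite{LR15} and then to polynomial~\cite{KSS21} in $d/\eps$.

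All three oracles are randomized, and for a clear reason. The graph may look the same from every vertex, and yet separate calls must agree on where the boundaries lie. Kumar-Lahiri-Seshadhri (henceforth KLS) began the study of how many random bits this agreement takes~\cite{KLS26}. They showed that $\poly(d/\eps)\cdot\log n$ bits suffice for the polynomial oracle. They also showed that, when the vertex labels come from a huge universe, a constant number of queries and a constant number of bits do not suffice together.

Their lower bound leaves room for an oracle that uses no random bits and whose query complexity grows very slowly with $n$. Such oracles can be assembled from distributed algorithms, but their cost is exponential in $1/\eps$ (Section~\ref{sec:related}). This leads to our question: is randomness essential to \emph{efficient} partition oracles, or can a deterministic oracle be polynomial in $d/\eps$?

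\subsection{Main Result}\label{sec:result}

We work in the bounded-degree model of Goldreich-Ron~\cite{GR02}. The input $G=(V,E)$ is a simple graph with $n$ vertices and degree at most $d$, where $d\ge2$. A query names a vertex and an index $i$, and returns the $i$th neighbor of that vertex if there is one. Vertices carry distinct labels from $[N]$, where $N\ge2$ is known to the algorithm. The standard model has $N=n$, and the general label model of KLS allows any $N\ge n$. Our algorithms do not need to know $n$. They only query the input vertex and vertices returned by earlier queries.

\begin{definition}\label{def:oracle}
Let $\cP$ be a family of graphs of degree at most $d$. A \emph{deterministic $(\eps,Q)$-partition oracle} for $\cP$ is a deterministic procedure that, given $v\in V$ and query access to $G\in\cP$, returns a set $P(v)\ni v$. The following must hold for every $G\in\cP$ and every labeling.
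\begin{compactenum}
\item (Consistency) The sets $P(v)$ partition $V$ into connected sets.
\item (Cut bound) At most $\eps dn$ edges join different sets.
\item (Query complexity) Each call makes at most $Q$ queries.
\end{compactenum}
The oracle is \emph{stable} if, in addition, each vertex is queried by the calls of at most $Q$ vertices.
\end{definition}

Inserting or deleting an edge alters two adjacency lists, so it changes at most $2Q$ answers of a stable oracle. Our main theorem follows. The polynomial in it is absolute, and does not depend on the excluded minor.

\begin{theorem}\label{thm:main}
For all $r$, $d$ and $\eps\in(0,1)$, the $K_r$-minor-free graphs of degree at most $d$ have a stable deterministic $(\eps,\ \poly(rd/\eps)\cdot\log^*N)$-partition oracle. Its sets have size $O(r^3/\eps^2)$.
\end{theorem}

The running time of a call is polynomial in the query bound, when operations on labels have unit cost. We have not tried to optimize the degree of the polynomial, which is large.

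\begin{remark}\label{rem:lower}
The factor $\log^*n$ cannot be improved by any deterministic oracle that only queries vertices it has discovered. On an $n$-cycle with $\eps=1/20$, such an oracle gives a distributed algorithm with $O(Q)$ rounds that finds an independent set of size $2n/5$: discard the endpoints of cut edges and take alternate vertices in what remains of each set. Finding an independent set of linear size on a cycle deterministically takes $\Omega(\log^*n)$ rounds~\cite{CHW08,LW08}. We prove no lower bound for oracles that may jump to arbitrary labels.
\end{remark}

The proof of Theorem~\ref{thm:main} uses minors only through one decomposition of the input. Call $G$ \emph{$(\eta,k)$-hyperfinite} if deleting some set of at most $\eta dn$ edges leaves components of size at most $k$. Logarithms written $\log$ are binary.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that, for all $k\ge1$, $d\ge2$ and $\eps\in(0,1)$, the following holds. If
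\[
\eta\le\frac{\eps^5}{C\log^{13}(kd/\eps)},
\]
then the $(\eta,k)$-hyperfinite graphs of degree at most $d$ have a stable deterministic $(\eps,\ \poly(kd/\eps)\cdot\log^*N)$-partition oracle. All guarantees other than the cut bound hold on every graph of degree at most $d$.
\end{theorem}

In particular, $\poly(d/\eps)\cdot\log^*N$ queries suffice for every subgraph-closed family with balanced separators of size $O(n^{1-\alpha})$, for fixed $\alpha>0$ (Section~\ref{sec:final}). We also obtain deterministic LCAs for several basic problems. Such an algorithm reports whether a given vertex or edge belongs to one fixed solution.

\begin{corollary}\label{cor:apps}
On $K_r$-minor-free graphs there are deterministic LCAs for the following.
\begin{compactenum}
\item A $(1-\eps)$-approximate maximum independent set, with $\poly(r/\eps)\cdot\log^*N$ queries and no bound on the degrees.
\item A maximum matching, a minimum vertex cover and a minimum dominating set, each up to additive error $\eps n$, with $\poly(rd/\eps)\cdot\log^*N$ queries.
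\item A connected spanning subgraph of a connected input with at most $(1+\eps)n$ edges, with $\poly(rd/\eps)$ queries. This bound does not depend on $n$ or $N$.
\end{compactenum}
\end{corollary}

\subsection{Main Ideas and Challenges}\label{sec:ideas}

A short seed does not by itself lead to a deterministic oracle. Once a seed is fixed, the labels can be chosen against it. One could run several seeds and let each region of the graph adopt the one that suits it. But these regions must be large and have small boundaries, and finding such regions is the problem we started with.

Distributed algorithms do break symmetry deterministically. To simulate $R$ rounds at a vertex, however, an oracle reads a ball of radius $R$. Here $R$ is at least of order $1/\eps$, and balls grow exponentially even in trees. We keep the distributed algorithm and change the metric in which it runs.

\medskip\noindent{\bf Stretching:} Consider a complete binary tree, and subdivide each edge at height $h$ about $2^{h/2}$ times. The number of vertices grows by a constant factor, and every ball of radius $R$ now has $O(R^2)$ vertices. A good partition of the subdivided tree gives a good partition of the original one. We show that a subdivision of this kind can be computed locally, with no randomness and no use of the labels, in any sufficiently hyperfinite graph.

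Give each vertex $u$ a \emph{profile} $f_u$, which records the large probabilities of short random walks from $u$. These probabilities are computed by a deterministic diffusion. We subdivide the edge $uv$ in proportion to $\|f_u-f_v\|_1$. An entropy argument shows that adjacent profiles are close on average in \emph{every} graph, so few vertices are added. Hyperfiniteness shows that most profiles have large mass. Two such vertices that are close in the subdivided graph must have overlapping profiles. By the symmetry of the walk, a profile overlaps only polynomially many others. Hence balls are small.

\medskip\noindent{\bf Carving:} Suppose that balls of radius $R$ have size at most $K$. With $\poly(K)\cdot\log^*N$ queries, we can replace the labels by colors of $O(\log K)$ bits that are distinct within distance $R$. This is the only step whose cost depends on $N$. We then run the ball carving algorithm of Rozho\v{n}-Ghaffari~\cite{RG20} with colors in place of identifiers. The radius it needs is $\poly(\eps^{-1}\log K)$, while stretching gives $K=\poly(kdR)$. Both constraints can be met with $K=\poly(kd/\eps)$.

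\medskip
Both steps lose powers of $\log k$. As a result, Theorem~\ref{thm:general} does not cover hyperfinite families whose component size is as large as $\exp(1/\eta)$.

\begin{problem}
Can the logarithmic factor in Theorem~\ref{thm:general} be removed, with $\eps$ depending on $\eta$ alone and the oracle still deterministic and polynomial in $k$?
\end{problem}

\subsection{Related Work}\label{sec:related}

The oracle of Levi-Ron~\cite{LR15} repeatedly contracts heavy edges and makes $(d/\eps)^{O(\log(1/\eps))}$ queries. The polynomial oracle of Kumar-Seshadhri-Stolman~\cite{KSS21} grows clusters by truncated diffusion from vertices taken in a random order, and it samples the graph to choose the cluster sizes. KLS~\cite{KLS26} analyze that algorithm under limited independence. We keep the truncated diffusion, which goes back to Spielman-Teng~\cite{ST13}, and use neither the random order nor the sampling. Yoshida~\cite{Yos26} recently used endpoint probabilities of walks, together with shared random thresholds, to partition arbitrary bounded-degree graphs with sublinear access.

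On the deterministic side, Czygrinow-Ha\'n\'ckowiak-Wawrzyniak~\cite{CHW08} decompose planar graphs in $\poly(1/\eps)\cdot\log^*n$ distributed rounds. Even-Medina-Ron~\cite{EMR14} color graphs of degree $\Delta$ with $\poly(\Delta)$ colors using $\poly(\Delta)\cdot\log^*n$ queries. Together these give a deterministic oracle whose cost is $\log^*n$ times an exponential in $\poly(1/\eps)$. Elek~\cite{Ele18} proved a qualitative result of this type for all hyperfinite families. For sparse spanning subgraphs, Levi et al.~\cite{LMRRS17} analyze a deterministic local version of Kruskal's algorithm that reads entire balls of $G$, and Levi-Ron-Rubinfeld~\cite{LRR16} give a randomized algorithm with polynomially many queries.

Several of our ingredients are borrowed. Lee~\cite{Lee17} showed that limits of minor-free graphs can be reweighted to have polynomial volume growth, by a global argument. Bounding the distance between neighboring walks by an entropy increment is a known technique; see Benjamini et al.~\cite{BDKY15}. Section~\ref{sec:carve} is the argument of~\cite{RG20}, with weights and with the ball size in place of $n$. The coloring in Section~\ref{sec:local} follows~\cite{CV86,Lin92,EMR14}. Our contribution is the local deterministic construction of the stretched graph, and its use to derandomize partition oracles.

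\section{Partition Oracle in the Deterministic Framework}\label{sec:framework}

We first describe a global procedure, and show in Section~\ref{sec:local} how to evaluate it locally. Fix $k$, $d$ and $\eps$.

\subsection*{Diffusion Profiles and Key Parameters}

Let $X=C_0kd/\eps$, where $C_0\ge2$ is an absolute constant chosen below.
\begin{itemize}
\item[] $K=\lceil X^7\rceil$: Bound on the weight of a ball.
\item[] $b=\lceil7\log K\rceil$: Number of bits in a color.
\item[] $\gamma=\eps/(4b)$: Growth rate of a cluster.
\item[] $S=\lceil2\gamma^{-1}\ln K\rceil+1$ and $Z=bS$: Carving steps in one phase and in total.
\item[] $R=3Z^2$: Simulation radius.
\item[] $\rho=1/(8k)$ and $L=\ln(1+1/\rho)$: Clipping level and entropy bound.
\item[] $T=\lceil256R^2L\rceil$: Walk length.
\item[] $\tau=\rho/T^2$: Truncation level.
\end{itemize}
These satisfy $Z=O(\eps^{-1}\log^3X)$, $R=O(\eps^{-2}\log^6X)$ and $T=O(\eps^{-4}\log^{13}X)$, with constants that do not depend on $C_0$. Hence $k^2dTR=O(X^6\log^{19}X)$. We fix $C_0$ so large that
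\begin{equation}\label{eq:K}
256\,k^2dTR\le K.
\end{equation}

Let $M$ be the lazy walk matrix, with $M_{uv}=1/(2d)$ for $uv\in E$, $M_{uu}=1-\deg(u)/(2d)$, and all other entries zero. It is symmetric and doubly stochastic. Write $p_t(u,x)=(M^t)_{ux}$ and $s_+=\max(s,0)$.

\begin{definition}\label{def:profile}
The \emph{truncated diffusion} from $u$ starts with the indicator vector $\hp_{u,0}$ of $u$. The vector $\hp_{u,t+1}$ is obtained from $M\hp_{u,t}$ by zeroing every entry that is at most $\tau$. The \emph{profile} of $u$ is the vector
\[
f_u(t,x)=\frac1T\big(\hp_{u,t}(x)-\rho\big)_+,\qquad 0\le t<T,\quad x\in V.
\]
The vertex $u$ is \emph{heavy} if $\|f_u\|_1\ge1/2$, and \emph{light} otherwise.
\end{definition}

\subsection*{The Stretching Subroutine}

\codebox{\proc{stretch}$(G)$
\begin{compactenum}
\item Delete every edge that has a light endpoint.
\item Subdivide each remaining edge $uv$ by $\lambda(uv)=\lfloor4R\,\|f_u-f_v\|_1\rfloor$ new vertices.
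\item Give weight $d$ to each original vertex and weight $1$ to each new vertex.
\item Return the resulting graph $G'$.
\end{compactenum}}

Profiles have norm at most $1$, so $\lambda(uv)\le8R$. We label an original vertex $u$ by $(u,u,0)$, and the $i$th new vertex from $u$ on an edge $uv$ with $u<v$ by $(u,v,i)$. These labels are distinct and can be viewed as integers in $[N']$, where $N'=N^2(8R+1)$.

We write $w(A)$ for the total weight of a vertex set $A$. Distances count edges and ignore the weights, and $B(y,s)$ is the set of vertices within distance $s$ of $y$. An \emph{$R$-coloring} assigns a string $\chi(y)\in\{0,1\}^b$ to each vertex, so that distinct vertices within distance $R$ get distinct strings.

\subsection*{The Carving Subroutine}

The next procedure takes a vertex-weighted labeled graph $H$ and an $R$-coloring $\chi$. Each vertex $y$ is either \emph{dead}, or \emph{live} with a \emph{center} $c(y)$. The \emph{cluster} $C_c$ is the set of live vertices whose center is $c$. It need not contain $c$.

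\codebox{\proc{carve}$(H,\chi)$
\begin{compactenum}
\item Make every vertex $y$ live, with $c(y)=y$.
\item For each phase $i=1,\dots,b$, perform the following step $S$ times.
\begin{compactenum}
\item Call a live vertex $y$ \emph{blue} if bit $i$ of $\chi(c(y))$ is $0$, and \emph{red} otherwise.
\item Each red vertex with a blue neighbor \emph{proposes} to one center, the one of least label among the centers of its blue neighbors.
\item Simultaneously, for each $c$ with a nonempty set $A_c$ of proposers: if $w(A_c)\ge\gamma\,w(C_c)$, the vertices of $A_c$ take $c$ as their center. Otherwise they die.
\end{compactenum}
\end{compactenum}}

\subsection*{Global Algorithm}

\codebox{\proc{globalPartition}$(G)$
\begin{compactenum}
\item Let $G'=\proc{stretch}(G)$, and let $\chi$ be the $R$-coloring of $G'$ from Section~\ref{sec:local}.
\item Run \proc{carve}$(G',\chi)$.
\item Place two original vertices in the same set if a path of live vertices of $G'$ joins them. Each dead original vertex forms a singleton.
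\end{compactenum}}

\subsection{Two Core Theorems}

\begin{theorem}\label{thm:stretch}
Let $G$ be any graph of degree at most $d$, and let $G'=\proc{stretch}(G)$.
\begin{compactenum}[(i)]
\item The total weight of $G'$ is at most $2dn$.
\item Every ball of radius $R$ in $G'$ has weight at most $K$.
\item If $G$ is $(\eta,k)$-hyperfinite, then at most $4T\eta n$ vertices are light.
\end{compactenum}
\end{theorem}

\begin{theorem}\label{thm:carve}
Let $H$ have vertex weights at least $1$, let each ball of radius $R$ in $H$ have weight at most $K$, and let $\chi$ be an $R$-coloring. The following hold after \proc{carve}$(H,\chi)$.
\begin{compactenum}[(i)]
\item The dead vertices carry at most an $\eps/4$ fraction of the total weight.
\item Each connected component of the live vertices lies in a ball of radius $Z$.
\item Whether $y$ is live can be computed in time $\poly(K)$ from the labels, weights, colors and adjacency lists of the vertices in $B(y,R)$.
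\end{compactenum}
\end{theorem}

\section{Proof of Theorem~\ref{thm:stretch}}\label{sec:stretch}

We compare $f_u$ with the \emph{exact profile} $g_u(t,x)=\frac1T(p_t(u,x)-\rho)_+$.

\begin{claim}\label{clm:trunc}
For every $u$ and $t$, we have $\hp_{u,t}\le p_t(u,\cdot)$. Moreover, $0\le f_u\le g_u$ and $\|g_u-f_u\|_1\le1/T$.
\end{claim}

\begin{proof}
Truncation lowers each entry by at most $\tau$. The matrix $M$ is nonnegative and its rows sum to $1$, so induction on $t$ gives
\[
p_t(u,x)-t\tau\le\hp_{u,t}(x)\le p_t(u,x).
\]
Thus $f_u\le g_u$, and corresponding entries differ by at most $t\tau/T\le\tau$. For each $t$, at most $1/\rho$ vertices $x$ have $p_t(u,x)>\rho$. So $g_u$ has at most $T/\rho$ nonzero entries, and $\|g_u-f_u\|_1\le T\tau/\rho=1/T$.
\end{proof}

The next claim says that adjacent profiles are close on average. It makes no assumption on $G$ beyond the degree bound. The reason is that clipping at $\rho$ leaves an entropy budget of $L$ per vertex, however fast the walks spread.

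\begin{claim}\label{clm:smooth}
$\sum_{uv\in E}\|f_u-f_v\|_1\le4dn\sqrt{L/T}$.
\end{claim}

\begin{proof}
Define
\[
\psi(s)=\int_0^s\ln(1+\xi/\rho)\,d\xi,\qquad \Psi_t=\sum_{u,x\in V}\psi\big(p_t(u,x)\big).
\]
On $[0,1]$ we have $\psi\ge0$ and $\psi''(s)=1/(s+\rho)$. Also $\psi(0)=0$ and $\psi(1)\le L$. Hence $\Psi_0\le nL$ and $\Psi_T\ge0$. For $s,s'\in[0,1]$, Taylor's theorem gives
\begin{equation}\label{eq:gap}
J(s,s'):=\psi(s)+\psi(s')-2\psi\Big(\frac{s+s'}2\Big)\ \ge\ \frac{(s-s')^2}{4(\max(s,s')+\rho)}\ \ge\ 0.
\end{equation}

Fix $t$ and $x$, and put $z_u=p_t(u,x)$. Then
\[
p_{t+1}(u,x)=\frac1d\sum_{v:\,uv\in E}\frac{z_u+z_v}2+\Big(1-\frac{\deg(u)}d\Big)z_u,
\]
which is a convex combination. Apply Jensen's inequality to $\psi$ and sum over $u$ and $x$. This yields
\begin{equation}\label{eq:drop}
\Psi_t-\Psi_{t+1}\ge\frac1d\sum_{uv\in E}\ \sum_{x\in V}J\big(p_t(u,x),p_t(v,x)\big).
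\end{equation}

Now fix $t$ and an edge $uv$. Write $s_x=p_t(u,x)$ and $s'_x=p_t(v,x)$, and let
\[
A=\{x:\max(s_x,s'_x)>\rho\},\qquad D_t(uv)=\sum_{x\in A}|s_x-s'_x|.
\]
For $x\in A$, the denominator in \eqref{eq:gap} is at most $8(s_x+s'_x)$. Since $\sum_x(s_x+s'_x)=2$, the Cauchy-Schwarz inequality gives
\[
D_t(uv)^2\le2\sum_{x\in A}\frac{(s_x-s'_x)^2}{s_x+s'_x}\le16\sum_{x\in V}J(s_x,s'_x).
\]
Substituting in \eqref{eq:drop} and telescoping, we get
\[
\sum_{t<T}\sum_{uv\in E}D_t(uv)^2\le16d\,(\Psi_0-\Psi_T)\le16dnL.
\]
The map $s\mapsto(s-\rho)_+$ is $1$-Lipschitz and vanishes on $[0,\rho]$, so $\|g_u-g_v\|_1\le\frac1T\sum_{t<T}D_t(uv)$. By Cauchy-Schwarz again, and since $|E|\le dn/2$,
\[
\sum_{uv\in E}\|g_u-g_v\|_1\le\frac1T\sqrt{T\cdot\frac{dn}2\cdot16dnL}=dn\sqrt{8L/T}.
\]
By Claim~\ref{clm:trunc}, passing from $g$ to $f$ adds at most $2|E|/T\le dn/T$. This is at most $dn\sqrt{L/T}$ because $L\ge1$. Finally, $\sqrt8+1<4$.
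\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stretch}]
\textbf{Part (i).} The original vertices weigh $dn$. By Claim~\ref{clm:smooth} and the choice of $T$, the number of new vertices is at most $4R\cdot4dn\sqrt{L/T}\le dn$.

\medskip\noindent\textbf{Part (ii).} Fix a ball $B=B(y,R)$. We first show that it contains at most $m:=T/\rho^2=64k^2T$ original vertices. Suppose it contains an original vertex $u$. If $u$ is light, then it is isolated in $G'$ and $B=\{u\}$. So assume that $u$ is heavy, and let $u'\ne u$ be another original vertex of $B$.

A shortest path from $u$ to $u'$ in $G'$ has length at most $2R$. Let $u=u_0,\dots,u_j=u'$ be the original vertices on it. Then
\[
2R\ge\sum_{i<j}\big(\lambda(u_iu_{i+1})+1\big)>4R\sum_{i<j}\|f_{u_i}-f_{u_{i+1}}\|_1\ge4R\,\|f_u-f_{u'}\|_1.
\]
Hence $\|f_u-f_{u'}\|_1<1/2\le\|f_u\|_1$, and the supports of $f_u$ and $f_{u'}$ must intersect. The support of $f_u$ has at most $T/\rho$ pairs $(t,x)$. If $f_{u'}(t,x)>0$, then $p_t(x,u')=p_t(u',x)>\rho$, so each pair lies in the support of at most $1/\rho$ profiles. This gives the bound $m$, with $u$ itself included in the count.

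Next consider a new vertex $z\in B$ and a shortest path from $y$ to $z$. If the path has an original vertex, then the last one lies in $B$, and $z$ is at most $R$ steps from it along one of its at most $d$ subdivided edges. There are at most $mdR$ such vertices $z$. Otherwise $y$ and $z$ lie on the same subdivided edge, which accounts for at most $2R+1$ vertices. By \eqref{eq:K},
\[
w(B)\le md+mdR+2R+1\le4mdR\le K.
\]

\medskip\noindent\textbf{Part (iii).} Fix a set $F$ of at most $\eta dn$ edges whose deletion leaves components of size at most $k$. The uniform distribution is stationary for $M$. So a walk from a uniform vertex crosses $F$ in any given step with probability $2|F|/(2dn)\le\eta$, and it crosses $F$ within $T$ steps with probability at most $T\eta$. By Markov's inequality, for all but at most $4T\eta n$ vertices $u$, the walk from $u$ avoids $F$ for $T$ steps with probability at least $3/4$.

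Take such a vertex $u$, and let $U$ be its component in $G-F$. For every $t<T$,
\[
\sum_{x\in U}\big(p_t(u,x)-\rho\big)_+\ge\frac34-k\rho=\frac58.
\]
Thus $\|g_u\|_1\ge5/8$. Since $T\ge8$, Claim~\ref{clm:trunc} shows that $u$ is heavy.
\end{proof}

\section{Proof of Theorem~\ref{thm:carve}}\label{sec:carve}

A vertex changes its center only by taking the center of a neighbor. So after $j$ steps in total, every live vertex $y$ satisfies
\begin{equation}\label{eq:radius}
\dist(y,c(y))\le j\le Z.
\end{equation}
In particular, every cluster has weight at most $K$ at all times. Within a phase, blue vertices keep their centers, no vertex turns red, and every proposer either turns blue or dies.

\begin{claim}\label{clm:phase}
At the end of each phase, no red vertex is adjacent to a blue vertex. The vertices that die in one phase carry at most a $\gamma$ fraction of the total weight.
\end{claim}

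\begin{proof}
Consider a nonempty blue cluster $C_c$. Say that it \emph{stalls} in a step if it does not grow in that step. Every red neighbor of $C_c$ proposes to some center in that step, and is then blue or dead. So after it stalls, $C_c$ has no red neighbor. It receives no further proposal and does not change for the rest of the phase.

In each step before it stalls, its weight grows by a factor of at least $1+\gamma$. Its initial weight is at least $1$, and $(1+\gamma)^S\ge e^{\gamma S/2}>K$. Hence it stalls during the phase. An empty cluster receives no proposals and stays empty. This proves the first statement.

A center kills its proposers at most once in the phase, in the step when its cluster stalls. Their weight is less than $\gamma\,w(C_c)$, where $C_c$ is already the cluster at the end of the phase. These clusters are disjoint, which proves the second statement.
\end{proof}

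\begin{proof}[Proof of Theorem~\ref{thm:carve}]
\textbf{Part (i).} Sum Claim~\ref{clm:phase} over the $b$ phases, and use $b\gamma=\eps/4$.

\medskip\noindent\textbf{Part (ii).} We show by induction on $i$ that, after phase $i$, the strings $\chi(c(y))$ and $\chi(c(z))$ agree on their first $i$ bits whenever $y$ and $z$ are adjacent live vertices. Assume this for $i-1$. In phase $i$, a vertex only takes the center of a live neighbor, so the first $i-1$ bits of $\chi(c(y))$ never change while $y$ is live. At the end of the phase, Claim~\ref{clm:phase} gives agreement on bit $i$ as well.

After phase $b$, the centers of adjacent live vertices therefore have the same color. By \eqref{eq:radius}, these centers are within distance $2Z+1\le R$ of each other. Since $\chi$ is an $R$-coloring, they are the same vertex. Thus all vertices of a live component have one center $c$, and the component lies in $B(c,Z)$.

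\medskip\noindent\textbf{Part (iii).} Let the \emph{state} of a vertex record whether it is live and, if so, the label and color of its center. In one step, the state of $y$ can change only if $y$ proposes to some center $c$. The outcome then depends on $w(C_c)$ and $w(A_c)$. By \eqref{eq:radius}, the sets $C_c$ and $A_c$, and in particular $y$, lie in $B(c,Z)$. So both sets lie in $B(y,2Z)$. Whether a vertex belongs to them is determined by its own state and the states of its neighbors.

Hence the new state of $y$ is determined by the old states, weights and adjacency lists in $B(y,2Z+1)$. For $j=0,1,\dots,Z$ in turn, we can compute the states after $j$ steps on $B(y,(Z-j)(2Z+1))$. This uses only data in $B(y,R)$, because $Z(2Z+1)\le R$. That ball has at most $K$ vertices, and $Z\le K$, so the time is $\poly(K)$.
\end{proof}

\section{The Local Implementation}\label{sec:local}

We begin with the coloring. We use the following form of deterministic coin tossing.

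\begin{fact}[\cite{CV86,GPS88}]\label{fact:cv}
Let $Y$ be a set with distinct labels from $[N']$, and let $\phi$ be a partial map from $Y$ to $Y$ with no fixed point. There is a map $\sigma:Y\to\{0,\dots,5\}$ with $\sigma(y)\ne\sigma(\phi(y))$ whenever $\phi(y)$ is defined. The value $\sigma(y)$ is computed in $\poly(\ell)$ word operations from the labels of $y,\phi(y),\dots,\phi^\ell(y)$, as far as these are defined, where $\ell=O(\log^*N')$ depends only on $N'$.
\end{fact}

Let $\Gamma(y)$ be the list of the vertices of $B(y,R)\setminus\{y\}$ in $G'$, sorted by label. It has fewer than $K$ entries by Theorem~\ref{thm:stretch}. For $i,j\in[K]$, set $\phi_{ij}(y)=z$ if $z$ is the $i$th entry of $\Gamma(y)$ and $y$ is the $j$th entry of $\Gamma(z)$. Each $\phi_{ij}$ is an \emph{injective} partial map with no fixed point. Let $\sigma_{ij}$ be the map that Fact~\ref{fact:cv} gives for $\phi_{ij}$.

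Let $q$ be the least prime above $K^3$, so $q\le2K^3$. Let $\pi_y$ be the polynomial over $\mathbb F_q$, of degree less than $K^2$, whose coefficients are the $K^2$ values $\sigma_{ij}(y)$ in a fixed order. Define
\[
\chi(y)=\big(a,\pi_y(a)\big),\quad\text{where $a$ is the least element of $\mathbb F_q$ with $\pi_y(a)\ne\pi_z(a)$ for all $z\in\Gamma(y)$.}
\]

\begin{claim}\label{clm:color}
The map $\chi$ is well defined and is an $R$-coloring of $G'$.
\end{claim}

\begin{proof}
If $z\in\Gamma(y)$, then $z=\phi_{ij}(y)$ for some $i,j$. So $\sigma_{ij}(y)\ne\sigma_{ij}(z)$, and $\pi_y\ne\pi_z$. These two polynomials agree on fewer than $K^2$ points. In total, fewer than $K^3<q$ values of $a$ are excluded, so a valid $a$ exists. If $\chi(y)=\chi(z)$ for some $z\in\Gamma(y)$, then both vertices chose the same $a$ and $\pi_y(a)=\pi_z(a)$, contrary to the choice of $a$. There are at most $q^2\le4K^6\le2^b$ colors.
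\end{proof}

\begin{claim}\label{clm:local}
On every graph of degree at most $d$, the set containing $v$ in \proc{globalPartition}$(G)$ can be computed with $\poly(K)\cdot\log^*N$ queries. Each vertex is queried by the computations of at most $\poly(K)\cdot\log^*N$ vertices $v$.
\end{claim}

\begin{proof}
We use six procedures, each of which calls only earlier ones and may read adjacency lists of $G$. Treat reading a list, which takes at most $d$ queries, as a call. For each procedure we bound two numbers. Its \emph{fan-out} is the number of calls it makes directly. Its \emph{fan-in} is the number of its arguments that directly lead to one given call. Recall from \eqref{eq:K} that $k,d,T,R\le K$.

\begin{enumerate}
\item \proc{profile}$(u)$ computes $f_u$. It reads the lists of the vertices $x$ with $\hp_{u,t}(x)>0$ for some $t<T$. Any such pair has $p_t(u,x)=p_t(x,u)>\tau$. So the fan-out and the fan-in are at most $T/\tau=8kT^3$.

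\item \proc{neighbors}$(y)$ computes the adjacency list of $y$ in $G'$. For an original vertex $u$, it reads the list of $u$ and calls \proc{profile} on $u$ and on its neighbors in $G$. For a new vertex on the edge $uv$, it calls \proc{profile} on $u$ and $v$. The fan-out is $O(d)$ and the fan-in is $O(dR)$.

\item \proc{ball}$(y)$ computes $\Gamma(y)$ by breadth-first search, calling \proc{neighbors} on $B(y,R)$. Distance is symmetric, so the fan-out and the fan-in are at most $K$.

\item \proc{color}$(y)$ computes $\chi(y)$. It evaluates $\pi_z$ for all $z\in B(y,R)$ by following each $\phi_{ij}$ for $\ell$ steps from $z$. It therefore calls \proc{ball}$(z')$ only if
\[
z'\in B\big(\phi_{ij}^s(z),R\big)\quad\text{for some }z\in B(y,R),\ i,j\in[K],\ 0\le s\le\ell.
\]
Balls are symmetric and each $\phi_{ij}$ is injective. So the fan-out and the fan-in are $O(K^4\ell)$.

\item \proc{isLive}$(y)$ calls \proc{neighbors} and \proc{color} on $B(y,R)$ and applies Theorem~\ref{thm:carve}(iii). The fan-out and the fan-in are $O(K)$.

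\item \proc{findPartition}$(v)$ returns $\{v\}$ if $v$ is dead. Otherwise it searches the live component of $v$ in $G'$, using \proc{neighbors} and \proc{isLive}, and returns the original vertices in it. By Theorem~\ref{thm:carve}(ii), every vertex it examines lies in $B(v,2Z+1)\subseteq B(v,R)$. The fan-out and the fan-in are $O(K)$.
\end{enumerate}

The chains of calls have bounded length, and each contains \proc{color} at most once. Multiplying the fan-outs bounds the query complexity by $\poly(K)\cdot\ell$. Multiplying the fan-ins gives the same bound on the number of vertices $v$ that cause a query at a given vertex. Finally, $\ell=O(\log^*N+\log^*R)$.
\end{proof}

The entries of $\hp_{u,t}$ are integer multiples of $(2d)^{-t}$. So all arithmetic can be done exactly on numbers of $\poly(K)$ bits, and the running time is $\poly(K\log^*N)$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:final}

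\begin{proof}[Proof of Theorem~\ref{thm:general}]
The oracle is \proc{findPartition}. By Claim~\ref{clm:local}, it returns the sets of \proc{globalPartition}, it is stable, and it makes $\poly(kd/\eps)\cdot\log^*N$ queries. A path of $G'$ between original vertices consists of whole subdivided edges, so each set is connected in $G$. Each set has at most $K$ vertices. None of this uses hyperfiniteness.

We turn to the cut bound. Since $T=O(\eps^{-4}\log^{13}(kd/\eps))$, a large enough $C$ ensures that $\eta\le\eps/(8T)$. An edge of $G$ can be cut for two reasons.

First, it may have a light endpoint. By Theorem~\ref{thm:stretch}(iii), there are at most $4T\eta n\cdot d\le\eps dn/2$ such edges.

Second, its path in $G'$, endpoints included, may contain a dead vertex. An original vertex lies on at most $d$ such paths and a new vertex lies on one. So the number of these edges is at most the weight of the dead vertices. By Theorem~\ref{thm:stretch}(i) and Theorem~\ref{thm:carve}(i), that weight is at most $(\eps/4)\cdot2dn$.

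In total, at most $\eps dn$ edges are cut.
\end{proof}

A \emph{balanced separator} of an $m$-vertex graph is a vertex set whose removal leaves components of size at most $2m/3$.

\begin{fact}[\cite{AST90}]\label{fact:ast}
Every $K_r$-minor-free graph on $m$ vertices has a balanced separator of size at most $r^{3/2}m^{1/2}$, and one can be found in deterministic polynomial time.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose, more generally, that every $m$-vertex subgraph of $G$ has a balanced separator of size at most $\kappa m^{1-\alpha}$, where $\kappa\ge1$ and $\alpha>0$. Remove separators recursively from all components of size greater than $k$. When a component of size $m$ is split, charge $\kappa m^{-\alpha}$ to each of its vertices. The sizes seen by one vertex decrease geometrically, so its total charge is $O_\alpha(\kappa k^{-\alpha})$. Deleting the edges at the removed vertices shows that, for every $\eta\in(0,1)$,
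\begin{equation}\label{eq:hyp}
G\text{ is $(\eta,k)$-hyperfinite for some }k=O_\alpha\big((\kappa/\eta)^{1/\alpha}\big).
\end{equation}
Here $k$ depends only on $\kappa$, $\alpha$ and $\eta$. Put $W=C_1\kappa d/\eps$ and $\eta=W^{-6}$. Then $\eta\le\eps^5/W$ and $\log(kd/\eps)=O_\alpha(\log W)$. If $C_1$ is large enough in terms of $\alpha$, the hypothesis of Theorem~\ref{thm:general} holds. We obtain a stable deterministic oracle with $(\kappa d/\eps)^{O_\alpha(1)}\cdot\log^*N$ queries.

For $K_r$-minor-free graphs, take $\kappa=r^{3/2}$ and $\alpha=1/2$, by Fact~\ref{fact:ast}. To reduce the size of the sets, run the oracle with $\eps/2$ in place of $\eps$. Then decompose each set $P$ as in \eqref{eq:hyp}, with $\eta=\eps/2$, by running the algorithm of Fact~\ref{fact:ast} recursively on $G[P]$ with vertices and lists sorted by label. Every vertex of $P$ computes the same decomposition, and no new queries are needed. The resulting components have size $O(r^3/\eps^2)$, and at most $\eps dn/2$ further edges are cut.
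\end{proof}

\section{Proof of Corollary~\ref{cor:apps}}\label{sec:apps}

In the first two parts, each set of the partition is solved exactly, with ties broken by labels. This takes no further queries, although it may take time exponential in the size of the set.

\medskip\noindent\textbf{Part 1.} A $K_r$-minor-free graph has at most $\mu n$ edges, where $\mu=O(r\sqrt{\log r})$~\cite{Kos84,Tho84}. By Tur\'an's theorem, it has an independent set of size at least $n/(2\mu+1)$. Let $\beta=\eps/(2\mu+1)$ and $d=\lceil4\mu/\beta\rceil$. At most $\beta n/2$ vertices have degree greater than $d$, and one query recognizes such a vertex. Discard them, and apply Theorem~\ref{thm:main} to the remaining graph with proximity $\beta/(2d)$. At most $\beta n/2$ edges are cut.

Take a maximum independent set in each set of the partition, and remove the endpoint of larger label of each cut edge. The result is independent. It falls short of the optimum by at most $\beta n$, which is at most an $\eps$ fraction of the optimum.

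\medskip\noindent\textbf{Part 2.} Use proximity $\eps/(2d)$, so that the set $F$ of cut edges has size at most $\eps n/2$. The union of maximum matchings of the sets is within $|F|$ of optimal. So is the union of minimum vertex covers of the sets, once the smaller endpoint of each cut edge is added. An optimal dominating set of $G$, together with the endpoints of $F$, dominates every set from within. So the union of minimum dominating sets of the sets is within $2|F|$ of optimal.

\medskip\noindent\textbf{Part 3.} Choose $k$ and $\eta$ as in the proof of Theorem~\ref{thm:main}, with proximity $\eps'=\eps/d$, and let $G'=\proc{stretch}(G)$. We apply the deletion rule of~\cite{LMRRS17} in the metric of $G'$. Order the edges of $G$ lexicographically by the labels of their endpoints. Discard an edge if it is the largest edge of a cycle of $G$ that appears in $G'$ with length at most $R$. Such a cycle lies in the ball of radius $R$ around either endpoint of the edge. The test therefore takes $\poly(K)$ queries and uses no coloring. No edge of the minimum spanning tree for this order is discarded, so the retained edges form a connected spanning subgraph.

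To count them, let $H$ be $G'$ without the edges and interior vertices of the discarded paths. It has no cycle of length at most $R$. Distances in $H$ are at least those in $G'$, so Theorem~\ref{thm:carve} applies to $H$ with the coloring $\chi$. We use this only in the analysis. Each live component of $H$ lies in a ball of radius $Z$ of $H$, and this ball induces a tree because $2Z+1\le R$. So the retained edges whose paths in $H$ are entirely live form a forest in $G$. Every other retained edge has a light endpoint or a dead vertex on its path. As in the proof of Theorem~\ref{thm:general}, there are at most $\eps'dn=\eps n$ of these. \qed

\end{document}
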